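\documentclass[11pt]{amsart}
\usepackage{amssymb}

\title[The Lefschetz theorem for leaves]{The Lefschetz theorem for the leaves of a singular holomorphic foliation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Pb}{{\mathbb P}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}

\begin{document}

\maketitle

\section{\bf Introduction}

This paper concerns the topology of the leaves of a singular holomorphic foliation on a projective variety. A leaf is usually transcendental. It may be dense, have infinite topological type, and accumulate on the singular set. We prove that the Lefschetz hyperplane theorem nevertheless holds, for all leaves at once, in every sufficiently high Veronese embedding. Nothing is assumed about the codimension, the singularities or the dynamics. In a prescribed embedding the range of the theorem drops by at most the codimension of the foliation, and this bound is sharp. In codimension one there is no drop if the singularities are non-dicritical, and on a smooth threefold at most finitely many leaves are affected.

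The method comes from Ni and Wolfson [N-W]. They obtain a Lefschetz theorem for compact CR submanifolds by Morse theory, estimating the index as in Frankel [F] and Schoen--Wolfson [S-W]: the second variations in the directions $W$ and $JW$ are added, with $W$ in the null space of the Levi form. This estimate involves only the directions of the leaves, so it can be used inside a single leaf. There are then two things to do. Cells must be kept away from the singular set while they are deformed, and a cell that is close to the hyperplane must be moved into it, although the leaf is not compact.

Cerveau [Ce] raised the problem of the topology of the leaves of codimension one foliations of $\Pb^n$. In response, Rodr\'iguez-Guzm\'an [R] proved a hyperplane theorem for general leaves of logarithmic foliations with normal crossing poles. This is the closest earlier result that we know. The case of one algebraic leaf is the theorem of Hamm--L\^e [H-L1] and Goresky--MacPherson [G-M]. Simpson [S] compared the leaves of a holomorphic one-form with a covering of the ambient manifold. Mart\'inez Torres, del Pino and Presas [M-P-P] proved a leafwise theorem for Donaldson divisors in nonsingular $2$-calibrated foliations of compact manifolds. That high degree can make up for tangencies is familiar from Nori [N].

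Our bound for a prescribed embedding is optimal as a statement about all leaves. We do not determine whether it can always be improved for a sufficiently general leaf. For codimension one foliations of projective manifolds this leaves open only the top degree, for dicritical foliations in dimension at least four.

\section{\bf Notation and the statements of the results}

Let $X\subset\Pb^N$ be an irreducible projective variety of dimension $n$. Let $\Sigma\subsetneq X$ be a closed algebraic subset containing the singular points of $X$, and set $U=X\setminus\Sigma$. A {\it foliation} $\F$ is an involutive algebraic subbundle $T\F\subset TU$. We denote its rank by $d\ge1$ and its codimension by $q=n-d$. The main example is a singular holomorphic foliation of a projective manifold, with $\Sigma$ its singular set. Leaves are taken in $U$ and carry their manifold topology.

Let $L$ be a leaf and $H\subset\Pb^N$ a hypersurface. A {\it $j$-cell} is a continuous map
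$$\sigma:(I^j,\partial I^j)\to(L,L\cap H),\qquad I=[0,1].$$
It is {\it trivial} if it is homotopic, as a map of pairs, to a map into $L\cap H$. The pair $(L,L\cap H)$ is {\it $k$-connected} if all $j$-cells with $0\le j\le k$ are trivial. In that case
$$\pi_j(L\cap H)\to\pi_j(L)$$
is bijective for $j<k$ and surjective for $j=k$, and the same holds for integral homology. The word {\it general} refers to a nonempty Zariski open set, which never depends on the leaf.

\begin{thm}\label{thm:high}
For every foliation $\F$ there is an integer $m_0$ with the following property. If $H$ is a general hypersurface of degree $m\ge m_0$, then $(L,L\cap H)$ is $(d-1)$-connected for every leaf $L$.
\end{thm}

For hyperplanes the codimension enters.

\begin{thm}\label{thm:plane}
If $H$ is a general hyperplane, then $(L,L\cap H)$ is $(d-q-1)$-connected for every leaf $L$. For all $d>q\ge1$ there is an example with $X=\Pb^{d+q}$ in which, for general $H$, some leaf has $H_{d-q}(L,L\cap H)\ne0$.
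\end{thm}

We call $\F$ {\it non-dicritical} if, on every smooth projective variety with a birational morphism to $X$, every irreducible divisor lying over $\Sigma$ is invariant under the induced foliation.

\begin{thm}\label{thm:nondic}
Let $\F$ be non-dicritical of codimension one, and let $H$ be a general hyperplane. Then $(L,L\cap H)$ is $(d-1)$-connected for every leaf $L$.
\end{thm}

\begin{thm}\label{thm:three}
Let $\F$ be a codimension one foliation of a smooth projective threefold, with singular set $\Sigma$, and let $H$ be a general hyperplane. Then $(L,L\cap H)$ is $1$-connected for all but finitely many leaves $L$.
\end{thm}

When $q=1$ the example in Theorem \ref{thm:plane} is a pencil of quadric cones. It shows that the hypothesis of Theorem \ref{thm:nondic} and the exceptions in Theorem \ref{thm:three} cannot be dropped. Theorems \ref{thm:plane} and \ref{thm:three} together give a Bertini--Zariski theorem for leaves.

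\begin{cor}
Let $\F$ be any singular holomorphic foliation of codimension one on a projective manifold of dimension $n\ge3$, and let $H$ be a general hyperplane. Then $L\cap H$ is connected and $\pi_1(L\cap H)\to\pi_1(L)$ is onto for every leaf $L$, with finitely many possible exceptions if $n=3$. If $n\ge5$ this map is an isomorphism.
\end{cor}

The following notation is used throughout. For a form $s$ of degree $m$ defining $H$, put $|s|=|s(x)|/\|x\|^m$. Choose forms $f_i$ of one degree $e\ge1$ whose common zero set in $X$ is $\Sigma$. Put $b=(\sum|f_i|^2)^{1/2}$, scaled so that $b\le1$. The function $b$ is Lipschitz for the Fubini--Study metric. With $\omega=\ddb\log\|x\|$ we have, on $U\setminus H$,
\begin{equation}\label{eq:levi}
\ddb(-\log|s|)=m\,\omega,\qquad \ddb\log b\ge-e\,\omega .
\end{equation}
The letters $c$ and $C$ denote positive constants which may change from line to line.

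\section{\bf The relative geometry of a leaf and a hypersurface}

For a hyperplane, $|s|$ is proportional to the sine of the distance to $H$. In general $-\log|s|$ takes the place of the energy of paths to $H$, and the index estimate becomes the one used in [A-F] and [B].

\begin{lem}\label{lem:index}
Suppose that at a critical point of $\varphi:L\to\R$ the Levi form is positive definite on a complex subspace $V$ of dimension $k$. Then the Hessian is positive definite on a real subspace of dimension $k$.
\end{lem}

\begin{proof}
For $0\neq W\in V$ the sum ${\rm Hess}\,\varphi(W,W)+{\rm Hess}\,\varphi(JW,JW)$ is a positive multiple of the Levi form, and so is positive. A real subspace $Q\subset V$ on which the Hessian is nonpositive therefore satisfies $Q\cap JQ=0$. Hence $\dim_\R Q\le k$.
\end{proof}

The critical values of a function on a leaf may be dense in an interval. To pass them we use a deformation that is uniform over all leaves. The local move is a standard one in min-max theory (cf. [L-S]).

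\begin{lem}\label{lem:push}
Let $\varphi$ be smooth on an open set $\Omega\subset U$, and let $Z\subset\Omega$ be compact. Suppose that at each leafwise critical point in $Z$ the leafwise Hessian is positive definite on a subspace of dimension $j+1$. Then there is $\eta>0$ with the following property. For every leaf $L$ and every $\varepsilon>0$, any map $\sigma:I^j\to L$ can be deformed in $L$, moving only points of $\Omega$ and keeping them in $\Omega$, to a map $\sigma'$ such that
$$\varphi\circ\sigma'\ge\varphi\circ\sigma-\varepsilon\ \text{ on }\sigma^{-1}(\Omega),\qquad
\varphi\circ\sigma'\ge\varphi\circ\sigma+\eta\ \text{ on }\sigma'^{-1}(Z).$$
\end{lem}

\begin{proof}
Each $x\in Z$ has a flow box in $\Omega$, with real coordinates $(y,z,\tau)$ and plaques $\tau={\rm const}$, of one of two kinds:
\begin{enumerate}
\item[(i)] $y\in\R$ and $\partial\varphi/\partial y\ge c$;
\item[(ii)] $y\in\R^{j+1}$, $\varphi$ is uniformly convex in $y$, and $\partial\varphi/\partial y=0$ on $\{y=0\}$.
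\end{enumerate}
The second kind is used at critical points. Its last property is arranged by translating $y$ by a function of $(z,\tau)$, given by the implicit function theorem.

Take a cut-off function $0\le\chi\le1$, compactly supported in the box and equal to $1$ near $x$. For $0\le t\le t_0$, with $t_0$ small, move points by
$$y\mapsto y+t\chi\ \ \text{in case (i)},\qquad y\mapsto y+t\chi\,y/|y|\ \ \text{in case (ii)}.$$
In case (ii) we first perturb the map, as little as we please, so that it misses $\{y=0\}\cap{\rm supp}\,\chi$. This is possible because the map meets ${\rm supp}\,\chi$ in finitely many plaques, and $\{y=0\}$ has codimension $j+1$ in each. Neither move decreases $\varphi$. Both increase it by at least $ct_0^2$ where $\chi=1$.

Cover $Z$ by the interiors of finitely many sets $\{\chi_i=1\}$ and perform the moves in turn. If $t_0$ and the perturbations are small compared with the Lebesgue number of this cover, a point that ends in $Z$ has stayed in one set $\{\chi_i=1\}$ throughout. Take $\eta=ct_0^2/2$, and make the total change of $\varphi$ due to the perturbations less than $\min(\varepsilon,\eta)$.
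\end{proof}

To keep cells away from $\Sigma$ we add a multiple of $\log b$. The level sets of the resulting function are not compact, since they accumulate on $H\cap\Sigma$. We get around this by varying the multiple.

\begin{thm}\label{thm:near}
Let $\psi:U\to\R\cup\{+\infty\}$ be continuous, infinite exactly on $H\cap U$, and smooth elsewhere. Suppose that at each point of $U\setminus H$ we have $\ddb\psi\ge M\omega$ on a $k$-dimensional complex subspace of $T\F$. Let $0\le K<M/e$ and $R\in\R$. Then every $j$-cell with $j<k$ is homotopic, relative to its boundary, to a cell in
$$\{\psi+K\log b\ge R\}.$$
\end{thm}

\begin{proof}
Let $\sigma$ be the cell. Fix $K_1$ with $K<K_1<M/e$, and $b_0$ with $0<b_0<\min b\circ\sigma$. For $t\in[K,K_1]$ set
$$\varphi_t=\psi+t\log(b/b_0),\qquad v(t)=\sup_{\sigma'}\ \min\varphi_t\circ\sigma',$$
where $\sigma'$ runs over the cells in $L\cap\{b>b_0/2\}$ that are homotopic to $\sigma$ in $L$ relative to the boundary. If $v$ is infinite for one $t$ it is so for all $t$, and we are done. Otherwise $v$ is a Lipschitz function. We claim that $v(K)\ge v(K_1)$.

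Fix $t>K$. By \eqref{eq:levi} and Lemma \ref{lem:index}, we may apply Lemma \ref{lem:push} to $\varphi_t$ with
$$\Omega=\{b>b_0/2\}\setminus H,\qquad Z=\{b\ge b_0,\ |\varphi_t-v(t)|\le1\}.$$
We may assume $\eta\le1$. Start from a cell on which $\varphi_t\ge v(t)-\varepsilon$, with $\varepsilon<1/2$. We obtain a cell on which $\varphi_t\ge v(t)-2\varepsilon$ everywhere, and $\varphi_t\ge v(t)-\varepsilon+\eta$ at the points where $b\ge b_0$.

Let $t'<t$ satisfy $(t-t')|\log b_0|\le\eta$. Then $\varphi_{t'}\ge\varphi_t$ where $b\le b_0$, and $\varphi_{t'}\ge\varphi_t-\eta$ where $b\ge b_0$. So $\varphi_{t'}\ge v(t)-2\varepsilon$ on the new cell. Since $\varepsilon$ is arbitrary, $v(t')\ge v(t)$. Thus the least element of the closed set $\{t:v(t)\ge v(K_1)\}$ is $K$, which is the claim.

It follows that $\sigma$ is homotopic to a cell on which
$$\psi+K\log b\ \ge\ \min(\psi+K_1\log b)\circ\sigma+(K_1-K)|\log b_0|-1 .$$
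The right side exceeds $R$ when $b_0$ is small.
\end{proof}

It remains to pass from a neighborhood of $H$ to $H$ itself. Fix a Hermitian metric on $U$. An {\it ascending curve} of a function on $L\setminus H$ is a forward trajectory of its gradient.

\begin{lem}\label{lem:capture}
Let $u$ be a strictly plurisubharmonic Morse function on $L\setminus H$ which tends to $+\infty$ at each point of $L\cap H$. Let $\sigma$ be a $j$-cell with $j<d$. If the ascending curves of $u$ from some neighborhood of the image of $\sigma$ stay in a compact set $B\subset L$, then $\sigma$ is trivial.
\end{lem}

\begin{proof}
Set $u=+\infty$ on $L\cap H$. This analytic set is a strong deformation retract of a neighborhood in $L$. Choose $R$ so that $B\cap\{u>R\}$ lies in that neighborhood.

By Lemma \ref{lem:index}, the points whose ascending curves converge to a given critical point form a manifold of real dimension at most $d$. Since $j+d<2d$, a small perturbation of $\sigma$, fixed near $\sigma^{-1}(H)$, misses all these manifolds for the critical points in $\{u\le R\}$. Every ascending curve from the image of $\sigma$ then enters $\{u>R\}$. Cut the gradient off between the levels $R+1$ and $R+2$. By compactness of $I^j$, its flow carries $\sigma$ into $B\cap\{u>R\}$ in finite time. Now retract.
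\end{proof}

Let $\nu$ be the operator norm on $T\F$ of the Chern covariant derivative $\nabla s$. Off $H$ it equals the length of the leafwise gradient of $|s|$. We shall use the following remark. If, at a point of $L\setminus H$,
\begin{equation}\label{eq:rate}
\bigl|\,du+d\log|s|\,\bigr|\le\frac{\nu}{3|s|},
\end{equation}
then the gradients of $u$ and of $-\log|s|$ make an angle whose cosine is at least $1/2$. So $|s|$ decreases there along ascending curves of $u$, at the rate of at least $\nu/2$ per unit length.

Call $x\in L$ {\it trapped} if there are numbers $r>|s(x)|$ and $\rho>0$, compact sets $S\subset B\subset L$, and a neighborhood $O\subset B$ of $x$ in $L$, such that:
\begin{enumerate}
\item[(i)] a smooth path that starts in $O$ and leaves $B$ contains an arc in $S$ of length at least $\rho$;
\item[(ii)] $\nu\ge2r/\rho$ on $S\cap\{|s|\le r\}$.
\end{enumerate}

\begin{cor}\label{cor:trap}
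A $j$-cell with $j<d$, all of whose points are trapped, is trivial.
\end{cor}

\begin{proof}
Cover the image by finitely many sets $O_i$, shrunk so that $|s|\le\theta r_i$ on $O_i$ for some $\theta<1$. Approximate $-\log|s|$ on $L\setminus H$, in the fine $C^2$ topology, by a strictly plurisubharmonic Morse function $u$. If the approximation is close enough, then $|s|<r_i$ along the ascending curves from $O_i$, and \eqref{eq:rate} holds on $S_i\cap\{0<|s|\le r_i\}$. On an arc in $S_i$ of length $\rho_i$, such a curve would lower $|s|$ by at least $r_i$, which is impossible. So it stays in $B_i$, and Lemma \ref{lem:capture} applies.
\end{proof}

\section{\bf The relative geometry of a leaf and a hypersurface of high degree}

In this section we use the Fubini--Study metric. The point of the next result is that the exponent does not grow with the degree.

\begin{thm}\label{thm:exponent}
There are integers $K$ and $m_1$ with the following property. For a general form $s$ of any degree $m\ge m_1$ there is $\delta>0$ such that every $x\in U$ with $|s(x)|\le\delta\,b(x)^K$ is trapped in its leaf.
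\end{thm}

\begin{proof}
Put $\mu=n^d$ and $m_1=\mu+1$. Let $\cO$ be the local ring of $\C^d$ at $0$, let $\fm$ be its maximal ideal, and let $l=\dim\cO/\fm^{\mu+1}$. For $g\in\cO$ consider the linear map
$$A_g:(\cO/\fm^{\mu+1})^d\to\cO/\fm^{\mu+1},\qquad(a_i)\mapsto\sum a_i\,\partial g/\partial z_i .$$
It depends linearly on the $(\mu+1)$-jet of $g$. Call this jet {\it bad} if ${\rm rank}\,A_g<l-\mu$. The notion is independent of coordinates, and a germ with Milnor number at most $\mu$ is not bad. The minors of $A_g$ of order $l-\mu$ are essentially the multiplicity operators of [B-N], and Step 3 follows the method of that paper.

\smallskip
{\it Step 1. The bad jets have codimension at least $n+1$.}
They form a closed algebraic cone. Let $V$ be the space of sums $\sum p_i(z_i)$, with $\deg p_i\le n+1$ and $p_i(0)=0$. If no $p_i$ is zero, the Milnor number is at most $n^d$. So the bad jets meet $V$ in codimension at least $n+1$. Every component of the cone contains $0\in V$, and the assertion follows.

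\smallskip
{\it Step 2. A lower bound for the minors.}
It suffices to treat points of the closed unit polydisc in one of the standard charts $\C^N$. Put $X_0=X\cap\C^N$ and regard $s$ as a polynomial. Clearing denominators in local frames, we find finitely many $d$-tuples $\xi=(\xi_1,\dots,\xi_d)$ of polynomial vector fields on $\C^N$ with the following properties. They vanish on $\Sigma$, they are tangent to $\F$ along $U$, and at each point of $U\cap X_0$ some tuple is a basis of $T\F$.

Let $E_x(z)$ be the image of $x$ under the time one flow of $\sum z_i\xi_i$. For $x$ in the polydisc, $E_x$ is holomorphic and uniformly bounded on a fixed ball. For $x\in U$ it maps into the leaf of $x$. Set $g=s\circ E_x$. The $(\mu+1)$-jet of $g$ is a polynomial function of $x$ and of the $(\mu+1)$-jet of $s$ at $x$.

Let $J$ be the space of $(\mu+1)$-jets of functions of $N$ variables. On $X_0\times J$ let $\mathfrak a$ be the ideal generated, for all the tuples, by the products
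$$(\text{a minor of }\xi(x)\text{ of order }d)\cdot(\text{a minor of }A_g\text{ of order }l-\mu).$$
Over $U$ its zeros are the jets whose restriction to the leaf is bad. Restriction of jets is linear and onto. By Step 1, the Zariski closure $Y$ of these zeros has codimension at least $n+1$ in $X_0\times J$. By the Nullstellensatz,
$$(I_\Sigma\,I_Y)^a\subset\mathfrak a$$
for some integer $a$. Neither $Y$ nor $a$ depends on $m$.

For $m\ge m_1$, the polynomials of degree at most $m$ realize every jet at every point. Since $\dim X_0=n$, a dimension count shows that for general $s$ the jet of $s$ avoids $Y$ at all points of $X_0$. The minors are bounded on the polydisc. Hence for each $x\in U$ in the polydisc there is a tuple $\xi$ for which a minor of $\xi(x)$ and a minor of $A_g$ both have modulus at least
$$\kappa=c\,b(x)^a .$$
Here and below the constants depend on $s$ but not on $x$.

\smallskip
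{\it Step 3. A shell on which the gradient is large.}
The $l-\mu$ columns of $A_g$ that contain this minor span a subspace of codimension $\mu$. For each $k$, this subspace contains a polynomial $P_k(z_k)$ in one variable, of degree at most $\mu$, whose largest coefficient has modulus $1$. By Cramer's rule $P_k=A_g(a_1,\dots,a_d)$, where the $a_i$ are polynomials with coefficients bounded by $C/\kappa$. Therefore
\begin{equation}\label{eq:shell}
|P_k(z_k)|\le C\kappa^{-1}\bigl(|dg(z)|+|z|^{\mu+1}\bigr).
\end{equation}

The $P_k$ have at most $d\mu$ roots in all. So for small $t$ there is an interval $[t_1,t_2]\subset[t/2,t]$, of length $ct$, at distance at least $ct$ from the moduli of all these roots. Factoring $P_k$ shows that $|P_k(z_k)|\ge ct^\mu$ when $t_1\le|z_k|\le t_2$. Take $t$ to be a small constant times $\kappa$. Then \eqref{eq:shell} gives
$$|dg|\ge c\kappa^{\mu+1}\quad\text{on the shell}\quad\{t_1\le\max_k|z_k|\le t_2\}.$$
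The least singular value of $dE_x$ is at least $c\kappa$ at the origin. If the constant in $t$ is small, a bound of the same form holds on $\{\max|z_k|\le t\}$.

Let $S$, $B$ and $O$ be the images under $E_x$ of the shell, of $\{\max|z_k|\le t_2\}$, and of $\{\max|z_k|<t_1\}$. Lifting paths by $E_x$ shows that condition (i) for a trapped point holds with $\rho=c\kappa^2$. On $S$ we have $\nu\ge c\kappa^{\mu+1}-C|s|$. So condition (ii) holds with $r$ a small constant times $\kappa^{\mu+3}$. We may take $K=a(\mu+3)$, with the largest $a$ over the charts.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:high}]
Let $m\ge m_0=\max(m_1,Ke+1)$. Apply Theorem \ref{thm:near} with $\psi=-\log|s|$, $M=m$ and $k=d$. It deforms any $j$-cell with $j<d$ into $\{|s|\le\delta b^K\}$. By Theorem \ref{thm:exponent} and Corollary \ref{cor:trap}, the cell is trivial.
\end{proof}

\section{\bf The relative geometry of a leaf and a hyperplane}

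From now on $s$ is linear. Choose a resolution $X'\to X$, an isomorphism over $U$, such that $D=X'\setminus U$ is a divisor with simple normal crossings. Give $TX'(-\log D)$ a Hermitian metric. The induced metric on $U$ is complete and dominates a multiple of the Fubini--Study metric. In particular every leaf is complete. We use this metric to define $\nu$.

Choose a further resolution $\hat X\to X'$, again an isomorphism over $U$ and with simple normal crossing boundary $\hat D$, on which $T\F$ extends to a subbundle $\cT$ of the pull-back of $TX'(-\log D)$. Let $\cN$ be the annihilator of $\cT$. Then $\nu$ extends continuously to $\hat X$, and the zero set of $\nu+|s|$ is the algebraic set
$$\Phi=\{x\in\hat X:\ s(x)=0,\ ds|_{\cT_x}=0\}.$$
Its part $T=\Phi\cap U$ is the set where $H$ is tangent to $\F$. The rest records tangencies at the boundary.

Suppose that no point of $\Phi$ lies over $x_0\in X\cap H$. Then $\nu\ge c$ near $x_0$. Taking for $S=B$ a leafwise ball of small fixed radius, we see that
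\begin{equation}\label{eq:away}
\text{all points of $U$ sufficiently close to $x_0$ are trapped.}
\end{equation}

The size of $\Phi$ is limited by the integrability of $\F$.

\begin{thm}\label{thm:sard}
Let $\Lambda\subset H$ be a general flag, where $\Lambda$ is a linear subspace of codimension $q+1$ in $\Pb^N$. Then no point of $\Phi$ lies over $\Lambda$. Consequently the image of $\Phi$ in $X$ has dimension at most $q-1$.
\end{thm}

\begin{proof}
Suppose not. The triples $(x,\Lambda,H)$, with $x\in\Phi$ lying over $\Lambda$, form a closed algebraic set, and one of its components dominates the variety of flags. Choose an affine chart $\C^N$ that meets the image of this component in $X$. In the chart a general flag is
$$\Lambda=\{P=w\},\qquad H=\{p\cdot(P-w)=0\},$$
where $P:\C^N\to\C^{q+1}$ is linear and $w,p\in\C^{q+1}$. Fix a general $P$. The set of pairs $(x,p)$ with $p\cdot dP\in\cN_x$ then maps dominantly to $\C^{2q+2}$ by $(w,p)=(P(x),p)$. So it contains a complex manifold $Y$ on which $(w,p)$ are local coordinates.

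Near the image of a general point of $Y$, choose coordinates on $\hat X$ in which $\hat D$ is a union of coordinate hyperplanes. After shrinking $Y$, the equation of each of these hyperplanes vanishes on $Y$ identically or nowhere. For $y\in Y$ and $t$ in a small disc $\Delta$, put
$$\gamma(y,t)=x(y)+t(1,\dots,1).$$
Then $\gamma(y,t)\in U$ for $t\ne0$, and logarithmic forms pull back to forms with at most a logarithmic pole along $\{t=0\}$.

Extend the section $p\cdot dP$ of $\gamma^*\cN$ from $\{t=0\}$ to a local holomorphic section $\theta$. The difference $\theta-p\cdot dP$ is $t$ times a logarithmic covector. Hence $\theta$ defines a holomorphic $1$-form on $Y\times\Delta$, and its restriction to $\{t=0\}$ is $p\cdot dw$.

Where $t\ne0$ we have locally $\theta=\sum_{i=1}^qa_i\,d(g_i\circ\gamma)$, with $g_1,\dots,g_q$ first integrals of $\F$. Thus $(d\theta)^{q+1}=0$. This is a contradiction, because $d(p\cdot dw)$ is a symplectic form in dimension $2q+2$. The last assertion holds because $\Lambda$ has codimension $q$ in $H$.
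\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
We may assume $d>q$. Let $\sigma$ be a $j$-cell with $j<d-q$. Since $\dim T\le q-1$, the leaf $L$ is not contained in $H$.

We use the following theorem of Hamm and L\^e [H-L2]. If $Y$ is locally a complete intersection of pure dimension $k$, and $Y'\subset Y$ is closed analytic of dimension at most $k'$, then $(Y,Y\setminus Y')$ is $(k-k'-1)$-connected. Taking $Y=L\cap H$ and $Y'=L\cap T$, we deform the boundary of $\sigma$ off $T$ inside $L\cap H$. By general position we then deform all of $\sigma$ off $T$.

Let $b_1$ and $e_1$ be defined like $b$ and $e$, for the set $\Sigma\cup\overline T$. On $\hat X$ the function $b_1$ vanishes on $\Phi$. By the Nullstellensatz,
$$\nu+|s|\ge c\,b_1^a$$
for some $a$. For $x\in U\setminus T$, the function $b_1$ is at least $b_1(x)/2$ on the leafwise ball of radius $c\,b_1(x)$. Using this ball as $S=B$, we find $\delta>0$ such that $x$ is trapped whenever
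$$|s(x)|\le\delta\,b_1(x)^K,\qquad K=a+1 .$$

Let $s=s_0,s_1,\dots,s_q$ be linear equations of the subspace $\Lambda$ of Theorem \ref{thm:sard}, and set $\lambda=(\sum|s_i|^2)^{1/2}$. By \eqref{eq:away} there is $\lambda_0>0$ such that all points of $U$ with $\lambda\le\lambda_0$ are trapped. Choose $M>Ke_1$ and put
$$\psi=-\log|s|-M\log\lambda .$$
The vectors of $T\F$ tangent to the fibers of $[s_0:\dots:s_q]$ form a subspace of dimension at least $d-q$, on which $\ddb\psi=(M+1)\omega$. Theorem \ref{thm:near}, applied on $U\setminus T$, deforms $\sigma$ into
$$\{\,|s|\,\lambda^M\le\delta\,\lambda_0^M\,b_1^K\,\}.$$
At each point of this set either $\lambda\le\lambda_0$ or $|s|\le\delta b_1^K$. So $\sigma$ is trivial by Corollary \ref{cor:trap}.

\smallskip
For the example, let $U\subset\C^{d+q}\subset\Pb^{d+q}$ have coordinates
$$(t_1,\dots,t_q)\in\C^q,\quad(y_2,\dots,y_q)\in\C^{q-1},\quad z\in\C^*,\quad w\in\C^{d-q}.$$
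Take as leaves the sets $L_\alpha$, $\alpha\in\C^q$, given by
$$t_1=\alpha_1+\sum_{i\ge2}\alpha_iy_i+\frac{w\cdot w}{z},\qquad t_i=\alpha_i\quad(i\ge2).$$
The functions $y$, $z$ and $v=w/z$ identify each leaf with $\C^{q-1}\times\C^*\times\C^{d-q}$. A general affine function restricts to $L_\alpha$ as the sum of an affine function of $y$ and of $zQ(v)$. Here $Q=0$ is a smooth affine quadric, homotopy equivalent to $S^{d-q-1}$. For exactly one $\alpha$ the affine function of $y$ vanishes. For that leaf,
$$(L_\alpha,L_\alpha\cap H)=\C^{q-1}\times\C^*\times(\C^{d-q},\{Q=0\}),$$
and so $H_{d-q}(L_\alpha,L_\alpha\cap H)\ne0$.
\end{proof}

For $q=1$ the closures of these leaves are the cones $t_1z-w\cdot w=\alpha_1zx_0$, where $x_0=0$ is the hyperplane at infinity. The points of a cone outside $U$ are base points of the pencil. Thus each $L_\alpha$ is a full leaf of the singular foliation of $\Pb^{d+1}$. The exceptional leaf is the cone whose vertex lies on $H$.

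\section{\bf Foliations of codimension one}

We keep the notation of the previous section and suppose that $q=1$. By Theorem \ref{thm:sard}, the set $T$ is finite.

\begin{thm}\label{thm:interior}
If $\Phi\subset U$, then $(L,L\cap H)$ is $(d-1)$-connected for every leaf $L$.
\end{thm}

\begin{proof}
Around a point of $T$ choose a closed flow box $\{|z|\le1,\ |\tau|\le1\}$, centered at the point, with plaques $\tau={\rm const}$ and containing no other point of $T$. On the part $1/2\le|z|\le1$ we have $\nu+|s|\ge c$. Taking for $B$ a plaque and for $S$ this part of it, we see that all points near the center are trapped.

With \eqref{eq:away} and the compactness of $X\cap H$, this gives $\delta>0$ such that every point of $U\cap\{|s|\le\delta\}$ is trapped. Apply Theorem \ref{thm:near} with $\psi=-\log|s|$ and $K=0$, and then Corollary \ref{cor:trap}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nondic}]
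Suppose that $\Phi$ meets $\hat D$ for general $H$. As in the proof of Theorem \ref{thm:sard}, we find an affine chart, a linear function $P:\C^N\to\C$, and an irreducible curve $Y\subset\hat D$ such that $P$ is not constant on $Y$ and $dP\in\cN$ along $Y$.

Near a general point of $Y$, extend this section of $\cN$ to a local section $\theta$ on $\hat X$. The logarithmic covector $\theta-dP$ vanishes along $Y$. Let $E$ be the divisor dominating $Y$ that is obtained by blowing up $Y$, or $E=Y$ if $n=2$. Near a general point of $E$ the pull-back of $\theta$ is holomorphic, and its restriction to $E$ is $dP|_E\ne0$. So $E$ is a divisor over $\Sigma$ that is not invariant, contrary to the hypothesis. Hence $\Phi\subset U$, and Theorem \ref{thm:interior} applies.
\end{proof}

Theorem \ref{thm:interior} also covers a closed logarithmic $1$-form on a projective manifold whose polar divisor is ample with simple normal crossings. Let $\Sigma$ consist of the poles and the finitely many zeros. A general $H$ misses the zeros. Along the poles $ds$ is a nonzero logarithmic covector without residue, and so does not lie in $\cN$. Thus the hyperplane theorem of [R] holds for every leaf outside the polar divisor.

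\begin{proof}[Proof of Theorem \ref{thm:three}]
Cano's theorem [Ca] concerns a codimension one foliation and a normal crossing divisor on a compact complex threefold. It provides a finite sequence of blow-ups with smooth invariant centers, after which the foliation has only simple singularities and has normal crossings with the total divisor. Apply it to $(X',D)$ and keep the same notation for the result. We need these two consequences.
\begin{enumerate}
\item[(a)] At a regular point there are coordinates in which the foliation is $dx_1=0$ and $D\subset\{x_1x_2x_3=0\}$.
\item[(b)] At all but finitely many singular points there are coordinates in which the foliation is given by a $1$-form in $x_1,x_2$ alone, singular along the $x_3$-axis, and $D\subset\{x_1x_2=0\}$.
\end{enumerate}
The images of the centers meet only finitely many leaves in $U$. We discard these leaves and enlarge $\Sigma$ to the image of $D$. Now $X'\to X$ is the blow-up of an ideal with zero set $\Sigma$, and we let the $f_i$ generate this ideal. Locally on $X'$ the function $b$ is then the modulus of a monomial times a smooth positive function, so $|d\log b|\le C$.

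\smallskip
{\it Step 1. A first integral near $\Phi$.}
Let $s$ and $s'$ be general linear forms and put $P=s/s'$. The preimage of $H$ in $X'$ is transverse to the strata of $D$ and to the singular curves. It misses the finite set in (b). At a singular point over $H$, the logarithmic field $\partial/\partial x_3$ is tangent to the foliation and is not annihilated by $ds$. Hence $\nu\ge c$ nearby.

By (a), $\cT$ is already defined on the regular locus in $X'$. There $\cN$ is spanned by $dx_1/x_1$ if $\{x_1=0\}\subset D$, and by $dx_1$ otherwise. So we may regard $\Phi$ as a compact subset of the regular locus. It misses the invariant components of $D$, since $ds$ is nonzero and has no residue. It misses $\{s'=0\}$ by Theorem \ref{thm:sard}.

The set $\Phi$ is a general fiber of $P$ on the algebraic set $\{dP|_{\cT}=0\}$, and $T$ is finite. So each curve in $\Phi$ lies in a non-invariant component $E$ of $D$ along which $dP|_{\cT}=0$. The function $P$ is then constant on the traces of the plaques on $E$, and $dP|_E\ne0$ over $H$. Near each point of the curve there is therefore a unique first integral equal to $P$ on $E$, and it is a submersion. If two such components meet at a point of $\Phi$, their intersection is transverse to the foliation by (a), so they give the same first integral. At the isolated points of $\Phi$ choose any submersive first integral that vanishes there.

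We obtain a holomorphic submersion $g$ on a neighborhood $V$ of $\Phi$ in $X'$, constant on plaques and zero on $\Phi$. If $V$ is small, $\{g=0\}$ lies in finitely many leaves of the regular foliation on $X'$, none of them contained in $D$. Each of these remains connected when $D$ is removed. We discard these leaves too.

\smallskip
{\it Step 2. The remaining leaves.}
Let $L$ be one of them, so that $g\ne0$ on $L\cap V$, and let $\sigma$ be a $j$-cell with $j\le1$. Take neighborhoods $V_1\Subset V_2\Subset V$ of $\Phi$. A path in $U$ from $V_1$ to the complement of $V_2$ has length at least some $\rho>0$. Outside $V_1$ we have $\nu+|s|\ge c$.

Fix $0<\varepsilon<1/e$. Let $u$ be a strictly plurisubharmonic Morse function on $L\setminus H$ which differs from $-\log|s|+\varepsilon\log b$ by at most $1$ in the $C^1$ norm. Then $|du+d\log|s||\le C$. By Theorem \ref{thm:near} we may assume that
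$$|s|\le\delta\,b^\varepsilon$$
on all ascending curves of $u$ from a compact neighborhood $O$ of the image of $\sigma$, with $\delta$ as small as we wish.

For small $\delta$, inequality \eqref{eq:rate} holds on these curves outside $V_1$, and each of their arcs outside $V_1$ has length less than $\rho$. So such a curve either has length less than $\rho$ or lies entirely in $V_2$.

In the second case it lies on a level set $\{g=\alpha\}$, where $\alpha$ is one of the finitely many nonzero values of $g$ on $O\cap\overline V_2$. In $\overline V_2$ these level sets are compact and miss $\Phi$, so $\nu+|s|$ has a positive lower bound on them. By \eqref{eq:rate} there is $\delta'>0$ such that, once $|s|\le\delta'$, the rest of the curve has length at most $1$. Until then it lies in
$$L\cap\overline V_2\cap\{g=\alpha,\ b^\varepsilon\ge\delta'/\delta\},$$
which is compact in $L$. Since $L$ is complete, all ascending curves from $O$ stay in one compact subset of $L$. By Lemma \ref{lem:capture}, $\sigma$ is trivial.
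\end{proof}

\end{document}
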